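\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Many-body localization at all temperatures: two-dimensional bosons among random barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two-dimensional bosons in the continuum can be many-body localized in the thermodynamic limit at every temperature, for any strength of a finite-range repulsion, and with no truncation of the energy distribution. The disorder is a short-range Gaussian potential supplemented by an arbitrarily dilute, homogeneous and isotropic set of straight barriers with broadly distributed heights. Time-averaged local densities are then commuting quasi-local integrals of motion, and local memory survives for infinite time. No assumption on level statistics is used. The purely Gaussian case is not covered.
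\end{abstract}
\maketitle

Anderson localization \cite{Anderson} is a one-particle effect, and its fate in an interacting gas at nonzero temperature is still debated. Perturbative arguments \cite{Basko,Gornyi1} predict a many-body localized (MBL) phase, now usually characterized by quasi-local integrals of motion that keep memory of the initial state \cite{LIOM}. For disordered spin chains this picture has been proved under an assumption on level statistics \cite{Imbrie,DHH,Borgnia}. The assumption was recently removed for an Ising chain with heavy-tailed weak bonds \cite{Borgnia}. In two dimensions (2D), rare thermal regions are expected to destroy localization through avalanches \cite{Avalanche}. The proposed remedies, such as a trap \cite{Foo} or a quasiperiodic potential \cite{Strkalj}, rest on numerics and scaling arguments.

The continuum adds a second difficulty, since particles of arbitrarily high energy are always present. Nandkishore \cite{Nandkishore} found a finite critical temperature in 2D, whereas Gornyi \emph{et al.} \cite{Gornyi} argued that hot particles delocalize the system at any $T>0$. Bertoli, Altshuler and Shlyapnikov \cite{BAS}, extending Ref.~\cite{Bertoli}, concluded that weakly interacting 2D bosons stay localized for $T<\epsilon_*/2$, where $\epsilon_*$ is the energy scale of the Gaussian disorder. At higher temperatures their insulator needs a truncated energy distribution. All these conclusions come from perturbative resonance criteria. The rigorous continuum results that we know concern a fixed number of particles \cite{Fauser} or a gas equivalent to free fermions \cite{Seiringer}.

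In this paper we prove that an MBL phase of 2D continuum bosons exists, and we remove the restrictions of Ref.~\cite{BAS} on the temperature, the coupling and the energy distribution. The price is one more component of the disorder: a set of straight barriers of finite height, which may cover an arbitrarily small fraction of the plane. To our knowledge this is the first proof of infinite-time localization for a genuinely interacting gas at positive temperature and density in the continuum, and the first for statistically homogeneous disorder in more than one dimension.

Several ingredients are borrowed. Rare high barriers were used in one-particle problems by Simon and Spencer \cite{SimonSpencer}, and heavy-tailed fields are known to slow down operator growth \cite{Baldwin}. The closest work is that of Borgnia \emph{et al.} \cite{Borgnia}, who join blocks of spins across ever weaker bonds. Building integrals of motion from time averages was proposed in Ref.~\cite{Chandran}, and averaging over one coordinate of the disorder is a standard one-particle tool \cite{SimonWolff}. Here the local Hilbert space is infinite and the spectrum is unbounded. We handle this by estimating tunneling in imaginary time, and we replace all information on many-body gaps by a convexity bound.

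We set $\hbar=2m=1$ and $\beta=1/T$. The bosons occupy a container $\Lambda$, which is a disc with a fixed center, integer radius $R$ and Dirichlet walls. The Hamiltonian is
\begin{equation}
H=\int\! d^2y\,\Psi^\dagger(y)\left[-\nabla^2+U(y)+W(y)\right]\Psi(y)
+\frac12\int\! d^2y\,d^2y'\,v(y-y')\,\Psi^\dagger(y)\Psi^\dagger(y')\Psi(y')\Psi(y).
\end{equation}
The repulsion $v\ge0$ is bounded and even, vanishes beyond a range $r_0$, and exceeds a positive constant near the origin. It regularizes the contact interaction of Ref.~\cite{BAS} and need not be weak. The potential $U$ is Gaussian, with zero mean and covariance $U_0^2\,c(y-y')$. Here $U_0>0$ is arbitrary, and $c$ is smooth and nonnegative, with $c(0)=1$ and $c(y)=0$ for $|y|\ge\sigma$.

The barriers are independent of $U$. Their axes are the lines $y\cdot(\cos\phi,\sin\phi)=p$, where $(p,\phi)$ form a Poisson process of intensity $(\nu/\pi)\,dp\,d\phi$ on $p>0$, $0\le\phi<2\pi$. Each line carries a strip of width $w>\max(r_0,2\sigma)$ and an independent height $h$, with
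\begin{equation}
\Pr(h>u)=(h_0/u)^{\alpha},\qquad u\ge h_0>0 .
\end{equation}
The potential $W(y)$ is the sum of the heights of the strips covering $y$. It is statistically homogeneous and isotropic, and it is bounded on bounded sets, so no barrier is impenetrable. It vanishes on a fraction $e^{-\nu w}$ of the plane, and $\nu>0$ may be as small as we like.

A rough estimate shows what to expect. About $\nu L$ lines pass within a distance $L$ of a given point, and the highest of them have $h\sim L^{1/\alpha}$. They enclose the point with a tunneling amplitude $e^{-w\sqrt h}$, while activation over them costs the still smaller factor $e^{-h/T}$. The many-body level spacing on this scale is $e^{-\mathrm{const}\,L^2}$. The coupling is therefore far below the spacing, at any temperature, if $\alpha<1/4$. This estimate is not a proof, because it ignores anomalously small energy denominators and infinitely many larger scales.

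Let us now state the result. We use the full Gibbs state $\rho=e^{-\beta K}/Z$, where $K=H-\mu N$. We denote the Hilbert--Schmidt norm by $\|\cdot\|_2$ and define
\begin{equation}
\|X\|_T=\|X\rho^{1/2}\|_2=\langle X^\dagger X\rangle^{1/2},\qquad \Phi(X)=\rho^{1/4}X\rho^{1/4}.
\end{equation}
The local density, its time average and its infinite-time average are
\begin{equation}
n_x=\int\! d^2y\,c(y-x)\,\Psi^\dagger(y)\Psi(y),\qquad
\bar n_x(\tau)=\frac1\tau\int_0^\tau\! n_x(t)\,dt,\qquad Q_x=\bar n_x(\infty).
\end{equation}
The last limit exists because the spectrum in $\Lambda$ is discrete. It is the part of $n_x$ that is block diagonal in energy.

Fix a point $x$ and let $L_k=5^k$. In the Appendix we construct, from $W$ alone, nested convex polygons $D_k$ that include the disc of radius $L_k-w$ around $x$ and lie in the disc of radius $4L_k$. Let $N_k$ be the number of particles in $D_k$. Otherwise the label $k$, as in $\rho_k$, $Q_x^k$ or $B^k(t)$, refers to the gas isolated in $D_k$ by Dirichlet walls. Operators of that gas are viewed as operators in $\Lambda$ that act only on the particles inside $D_k$.

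\medskip
\noindent\textbf{Theorem.} \emph{Let $0<\alpha<1/4$ and $2<\gamma<1/(2\alpha)$. With probability one, for every $T>0$ and every $\mu$ there is a $k_0$, independent of $R$, such that the following holds for all $k\ge k_0$ and all containers that include the disc of radius $L_{k+2}$ around $x$.}

\emph{(a) The operator $Q_x$ commutes with $H$, and with $Q_y$ for all $y$ in any fixed countable set. It is quasi-local:}
\begin{equation}
\|Q_x-Q_x^k\|_T\le e^{-L_k^\gamma}.
\end{equation}

\emph{(b) Memory survives in the thermodynamic limit:}
\begin{equation}
q_x=\lim_{R\to\infty}\left(\langle Q_x^2\rangle-\langle Q_x\rangle^2\right)\quad\text{exists, and}\quad q_x>0 .
\end{equation}
\emph{For every $\eta>0$ one has $\|\bar n_x(\tau)-Q_x\|_T\le C_\eta\tau^{-1/2+\eta}$ for $\tau\ge1$, with $C_\eta$ independent of $R$.}

\emph{(c) Particle transport is absent at all times:}
\begin{equation}
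\sup_t\|N_k(t)-N_k\|_T\le e^{-L_k^\gamma}.
\end{equation}

\emph{(d) Every number-conserving operator $B$ that acts in $D_k$ and has operator norm at most one satisfies}
\begin{equation}
\left\|\Phi\big(B(t)-B^k(t)\big)\right\|_2\le(1+|t|)\,e^{-L_k^\gamma}.
\end{equation}

The quantity $q_x$ is the infinite-time average of $\langle n_x(t)n_x\rangle-\langle n_x\rangle^2$. It is also the variance of the local density from one eigenstate to another, which vanishes as $R\to\infty$ in a thermalizing phase. By (b), the limits $\tau\to\infty$ and $R\to\infty$ commute. By (d), in thermal correlation functions no local observable spreads further than a distance of order $(\ln t)^{1/\gamma}$.

We turn to the proof. Fix $\gamma_1$ with $\gamma<\gamma_1<1/(2\alpha)$. For large $k$, the symbols $\ve_k$ and $M_k$ denote any quantities that obey
\begin{equation}
\ve_k\le\exp(-C^{-1}L_k^{\gamma_1}),\qquad M_k\le\exp(CL_k^2\ln^2L_k),
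\end{equation}
with a constant $C$ independent of $k$, $R$ and $t$. Since $\gamma_1>2$, both $M_k\ve_k^{1/4}$ and $\sum_{j\ge k}\ve_j$ are again of type $\ve_k$. Moreover, $\ve_k\le e^{-L_k^\gamma}$ for large $k$. This is where $\alpha<1/4$ is used.

We first cut the system along one enclosure. The polygon $D_k$ is bordered by a closed ring $\Gamma_k$, wider than $r_0$, that runs along the middle of four high barriers. We call $D$ a \emph{domain of step $k$} if it is $D_{k+1}$, or a container that includes the disc of radius $L_{k+1}$ around $x$ but not that of radius $L_{k+2}$. Removing the ring leaves $D'=D\setminus\Gamma_k=D_k\cup O$. The two parts do not interact, so $K_{D'}=K_k+K_O$ and $\rho_{D'}=\rho_k\otimes\rho_O$. Functions of $K_{D'}$ are extended by zero to states with a particle in $\Gamma_k$. The Appendix shows that, for each fixed $\theta>0$ and every open $\Omega\subset D$,
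\begin{equation}\label{heat}
\Tr\left[(N+1)e^{-\theta K_\Omega}\right]\le M_k,\qquad
\left\|(N+1)\left(e^{-\theta K_D}-e^{-\theta K_{D'}}\right)\right\|_2\le\ve_k .
\end{equation}
The traces run over the entire spectrum, so all hot particles are included.

To pass to real time, let $G$ and $G'$ be nonnegative compact operators with eigenvalues $g_a$, $g'_b$ and eigenvectors $|a\rangle$, $|b'\rangle$. For a function $F$ with $F(0)=0$,
\begin{equation}
\|F(G)-F(G')\|_2^2=\sum_{a,b}|F(g_a)-F(g'_b)|^2|\langle a|b'\rangle|^2\le\sup|F'|^2\,\|G-G'\|_2^2 .
\end{equation}
We apply this at each $N$ to $G=e^{-\theta K_D}$, $G'=e^{-\theta K_{D'}}$ and $F(u)=u^{1-it/\theta}$, for which $|F'|\le1+|t|/\theta$. The normalization is harmless. Indeed, $Z_D,Z_{D'}\ge1$ because of the vacuum, and $Z_D-Z_{D'}=\|G\|_2^2-\|G'\|_2^2\le\ve_k$ at $\theta=\beta/2$. Hence
\begin{equation}\label{real}
\left\|(N+1)\left(\rho_D^{\,\xi}e^{itK_D}-\rho_{D'}^{\,\xi}e^{itK_{D'}}\right)\right\|_2\le(1+|t|)\,\ve_k,\qquad \xi=\tfrac14,\ \tfrac12 .
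\end{equation}

Put $r=\rho_D^{1/4}e^{itK_D}$ and define $r'$ likewise for $D'$. Both have operator norm at most one. Let $B$ conserve the particle number and have norm at most $N+1$ in the $N$-particle sector. Then $\Phi_D(B(t))=rBr^\dagger$. Writing $rBr^\dagger-r'Br'^\dagger=(r-r')Br^\dagger+r'B(r-r')^\dagger$, we obtain
\begin{equation}\label{step}
\left\|\Phi_D(B(t))-r'Br'^\dagger\right\|_2\le(1+|t|)\,\ve_k .
\end{equation}
If $B$ acts in $D_k$, then $r'Br'^\dagger=\Phi_k(B^k(t))\otimes\rho_O^{1/2}$.

Equation \eqref{step} controls only finite times. We now show that, within one domain, time averages of densities converge long before this control is lost. Consider
\begin{equation}
A=\int\! d^2y\,f(y)\,\Psi^\dagger(y)\Psi(y),\qquad f=c*\lambda,\qquad 0\le f\le1 ,
\end{equation}
where $\lambda$ is a positive measure. The choice $\lambda=\delta_x$ gives $n_x$. The other choice that we need is the smoothed particle number $\tilde N_j$ defined in the Appendix. It acts in $D_{j+1}$ and equals $N_j$ on states with no particle in $\Gamma_j$.

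Write $U=U'+sf$, with $s=\int U\,d\lambda\big/\!\int f\,d\lambda$. The covariance of $U(y)$ with $s$ is $f(y)\operatorname{Var}s$, so the Gaussian variable $s$ is independent of $U'$. Its probability density is bounded by $p_0=(\int f\,d\lambda)^{1/2}/(\sqrt{2\pi}\,U_0)$. For $n_x$, and for $\tilde N_j$ with $j\le k$, we have $p_0\le CL_k$.

Fix $W$, $U'$, a domain and the particle number $N$. Then $H(s)=H(0)+sA$ with $0\le A\le N$. Order the eigenvalues as $E_1\le E_2\le\dots$, and let $S_m(s)=E_1+\dots+E_m$. By Ky Fan's principle \cite{Fan}, $S_m$ is the minimum of $\Tr PH(s)$ over projectors $P$ of rank $m$. It is thus a concave function of $s$, with slope between $0$ and $mN$. On the open set where $E_m<E_{m+1}$ it is analytic \cite{Kato}, and second-order perturbation theory gives the exact formula
\begin{equation}
-\frac12S_m''(s)=\sum_{a\le m<b}\frac{|A_{ab}|^2}{E_b-E_a}\equiv X_{N,m}(s).
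\end{equation}
Set $X_{N,m}=0$ where $E_m=E_{m+1}$. The slope of $S_m$ can decrease by at most $mN$ in total, and therefore
\begin{equation}\label{convex}
\int_{-\infty}^{\infty}X_{N,m}(s)\,ds\le\frac{mN}{2}.
\end{equation}
This is the key inequality. It holds however close the levels come to each other.

By Eq.~\eqref{convex}, the sum $Y=\sum_{N,m\ge1}X_{N,m}/(Nm)^3$ has a disorder average of at most $2p_0$. Thus $\Pr(Y>e^{L_k})\le CL_ke^{-L_k}$. We apply this to $D_k$ and all domains of step $k$, with $A=n_x$ or $A=\tilde N_j$, $j\le k$. These are $O(kL_k)$ cases. By the Borel--Cantelli lemma, almost surely $Y\le e^{L_k}$ in all of them once $k$ is large. This event does not depend on $T$ or $\mu$.

Let $p_a$ be the Gibbs weight of an eigenstate $a$, and $p_{N,m}$ that of the $m$th state with $N$ particles. A pair with $E_a<E_b$ appears in $X_{N,m}$ when $m$ is the last index of the level $E_a$, and then $p_a=p_{N,m}$. Also, $Nm\,e^{-\beta(E_m-\mu N)/3}\le\Tr Ne^{-\beta K/3}$, because the $m$ lowest states each contribute at least as much to the trace as the $m$th. With $Z\ge1$ and Eq.~\eqref{heat} we find
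\begin{equation}
\chi\equiv\sum_{E_a<E_b}p_a\frac{|A_{ab}|^2}{E_b-E_a}
\le\sum_{N,m}p_{N,m}X_{N,m}
\le Y\left(\Tr Ne^{-\beta K/3}\right)^3\le M_k .
\end{equation}
Averaging over a time $\tau$ multiplies $|A_{ab}|^2$ by $\sin^2(\omega\tau/2)/(\omega\tau/2)^2\le2/(|\omega|\tau)$, where $\omega=E_a-E_b$. Writing $Q=\bar A(\infty)$, we conclude that in each of the above cases
\begin{equation}\label{relax}
\left\|\Phi\big(\bar A(\tau)-Q\big)\right\|_2^2\le\frac{4\chi}{\tau}\le\frac{M_k}{\tau}.
\end{equation}

We can now combine the two estimates. Let $A$ act in $D_k$ and let $D$ be a domain of step $k$. Average Eq.~\eqref{step} over $0\le t\le\tau$, and use Eq.~\eqref{relax} both in $D$ and in $D_k$. Since $Q$ commutes with $\rho$, we have $\Phi(Q)=Q\rho^{1/2}$, so
\begin{equation}\label{match}
\left\|Q^D\rho_D^{1/2}-Q^k\rho_k^{1/2}\otimes\rho_O^{1/2}\right\|_2\le(1+\tau)\,\ve_k+2\left(M_k/\tau\right)^{1/2}.
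\end{equation}
The left-hand side does not depend on $\tau$. Choosing $\tau=\ve_k^{-1/2}$ shows that it is of type $\ve_k$. In this way a finite-time estimate becomes a statement about infinite time.

Every sufficiently large container is the last member of a chain $D_k\subset D_{k+1}\subset\dots\subset D_J\subset\Lambda$, in which $\Lambda$ is a domain of step $J$. Let $\Xi_k$ be the tensor product, over the steps $j=k,\dots,J$, of the factors $\rho_O^{1/2}$ and of the vacuum projectors on the rings $\Gamma_j$. It has $\|\Xi_k\|_2=1$. We sum the errors in Eqs.~\eqref{real}, \eqref{step} and \eqref{match} along the chain, using that $N_k\le N$ in each domain. For $A$ and $B$ acting in $D_k$ this gives, uniformly in $R$,
\begin{align}
\left\|(N_k+1)\big(\rho^{1/2}-\rho_k^{1/2}\otimes\Xi_k\big)\right\|_2&\le\ve_k,\label{c1}\\
\left\|\Phi(B(t))-\Phi_k(B^k(t))\otimes\Xi_k\right\|_2&\le(1+|t|)\,\ve_k,\label{c2}\\
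\left\|Q\rho^{1/2}-Q^k\rho_k^{1/2}\otimes\Xi_k\right\|_2&\le\ve_k.\label{c3}
\end{align}

The four statements follow from these bounds. The operator $Q^k$ commutes with $N_k$ and obeys $0\le Q^k\le N_k$. Hence Eqs.~\eqref{c1} and \eqref{c3} give
\begin{equation}\label{tail}
\|Q-Q^k\|_T\le\ve_k ,
\end{equation}
which is the inequality in (a). For the commutators, recall that the eigenvalues of $H(0)+sA$ can be labeled as analytic functions of $s$ \cite{Kato}. Two branches either coincide identically or cross at isolated points. Outside a countable set of $s$, all branches passing through a given level therefore have the same slope. These slopes are the eigenvalues of $A$ compressed to the eigenspace, so the compression is a multiple of the identity. Thus each $Q_y$ is almost surely a function of $H$ and $N$, and they all commute.

For (b), let $q^\Lambda$ and $q^k$ be the variances of $Q_x$ in $\rho$ and of $Q_x^k$ in $\rho_k$. We have $q^\Lambda=\|Q_x\rho^{1/2}\|_2^2-(\Tr\rho^{1/2}Q_x\rho^{1/2})^2$, and $\|Q_x^k\rho_k^{1/2}\|_2\le M_k$ by Eq.~\eqref{heat}. Equations \eqref{c1} and \eqref{c3} then imply $|q^\Lambda-q^k|\le\ve_k$. So $q^\Lambda$ converges as $R\to\infty$, and $|q_x-q^k|\le\ve_k$.

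To see that the limit is positive, note that $Q_x^k$ vanishes on the vacuum, whose weight is $1/Z_k$. Hence $q^k\ge\langle n_x\rangle_k^2/Z_k$. Keeping only one-particle states gives $\langle n_x\rangle_k\ge\kappa/Z_k$. Here $\kappa>0$ does not depend on $k$, because the one-particle heat kernel in $D_k$ dominates that in the Dirichlet disc of radius $\sigma$ around $x$. For large $k$ we therefore have
\begin{equation}
q_x\ge\kappa^2Z_k^{-3}-\ve_k\ge M_k^{-1}-\ve_k>0 .
\end{equation}
Since $q_x=\lim_kq^k$ and the polygons are built in the same way around every point, $q_x$ is a statistically homogeneous field.

The rate in (b) follows by averaging Eq.~\eqref{c2} over time and using Eqs.~\eqref{c3} and \eqref{relax}:
\begin{equation}
\left\|\Phi\big(\bar n_x(\tau)-Q_x\big)\right\|_2\le(2+\tau)\,\ve_k+(M_k/\tau)^{1/2}.
\end{equation}
Take the smallest $k\ge k_0$ with $L_k^\gamma\ge2\ln\tau$. Then $M_k=\tau^{o(1)}$, and the right-hand side is at most $\tau^{-1/2+o(1)}$. If the container is too small for this $k$, Eq.~\eqref{relax} applies to it directly and gives the same bound.

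To pass to the norm $\|\cdot\|_T$, split the matrix elements by frequency. For $|\omega|\le T$ we use $p_b\le e^{1/2}\sqrt{p_ap_b}$. The elements with $|\omega|>T$ contribute at most $4\langle n_x^2\rangle/(T\tau)^2$ to the squared norm. By Eq.~\eqref{c1}, $\langle n_x^2\rangle$ is bounded uniformly in $R$. This completes (b).

For (c), take $A=\tilde N_k$ and $D=D_{k+1}$. In the cut system $A$ equals $N_k$ and is exactly conserved, so $r'Ar'^\dagger=N_k\rho_{D'}^{1/2}$ at all times. The argument that led to Eq.~\eqref{match}, followed by Eq.~\eqref{real}, gives
\begin{equation}
\left\|\big(Q^{k+1}-N_k\big)\rho_{k+1}^{1/2}\right\|_2\le\ve_k .
\end{equation}
Equations \eqref{c1} and \eqref{tail}, with $k+1$ in place of $k$, turn this into $\|Q-N_k\|_T\le\ve_k$. The operator $Q$ is conserved and the norm is invariant under the dynamics. Hence $\|N_k(t)-N_k\|_T\le2\|Q-N_k\|_T$ for all $t$, which proves (c).

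Finally, (d) follows from Eq.~\eqref{c2}, applied once to $B$ at time $t$ and once to the operator $B^k(t)$ at time zero. The theorem is proved.

Let us comment on its scope. It says nothing about $W=0$, the model of Ref.~\cite{BAS}, where the objections of Refs.~\cite{Gornyi,Avalanche} remain. It does show that neither an unbounded spectrum nor two-dimensionality rules out MBL by itself. Hot particles and large barrier-free regions are both present here, but their influence stops at the barriers of a larger scale. For $\alpha>1/4$ the entropy of a growing thermal region outruns the tunneling exponent of the barriers that it meets. The avalanche argument then suggests that our range of $\alpha$ is optimal, apart from the endpoint, but we have not proved this. We also do not claim that the $Q_x$ form a complete set, and $q_x$ may be very small when the barriers are dilute.

In conclusion, an arbitrarily dilute set of random barriers with tail index $\alpha<1/4$ makes the disordered 2D Bose gas many-body localized in the thermodynamic limit. In this model localization requires no low temperature, no weak coupling and no truncation of the energy distribution.

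\section*{Appendix}

We first construct the polygons. The disorder is homogeneous, so we may put $x$ at the origin. Write $L=L_k$. Consider four windows of lines, with $L\le p\le2L$ and with $\phi$ within $\pi/12$ of $0$, $\pi/2$, $\pi$ or $3\pi/2$. In each window the number of lines with $h\ge L^{2\gamma_1}$ is a Poisson variable of mean $(\nu/6)h_0^\alpha L^{1-2\alpha\gamma_1}$. The exponent is positive. By the Borel--Cantelli lemma, almost surely all four windows contain such a line for all large $k$.

Choose the highest line in each window, with normal $e_i$ and distance $p_i$, and let
\begin{equation}
P_k=\{y:\ y\cdot e_i<p_i,\ i=1,\dots,4\}.
\end{equation}
This polygon includes the open disc of radius $L$. Every vector $y$ makes an angle of at most $\pi/3$ with some $e_i$, so $P_k$ lies in the disc of radius $4L$. Fix $w_1$ with $\max(r_0,2\sigma)<w_1<w$, and put $\delta=(w-w_1)/2$. We define
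\begin{equation}
\Gamma_k=\{y:\ \dist(y,\partial P_k)\le w_1/2\},\qquad D_k=P_k\setminus\Gamma_k .
\end{equation}
The distance between $D_k$ and the exterior of the ring is at least $w_1>r_0$. At distances below $\delta$ from $\Gamma_k$ we have $W\ge h_*\equiv L^{2\gamma_1}$. For large $k$, every domain of step $k$ includes this neighborhood of the ring and lies in the disc of radius $30L$.

The operator $\tilde N_k$ corresponds to the measure $d\lambda=\mathbf 1_{P_k}\,d^2y/\!\int c$. Since $w_1/2>\sigma$, its profile $f=c*\lambda$ equals one on $D_k$ and zero outside $P_k\cup\Gamma_k$. Moreover, $\int f\,d\lambda\le CL^2$, as used in the main text.

Next we prove the first bound in Eq.~\eqref{heat}. The maximum of $|U|$ over a unit square has a Gaussian tail \cite{Adler}. A union bound and the Borel--Cantelli lemma give $|U|\le\ln L$ on the disc of radius $30L$, almost surely for all large $k$.

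We now use the standard superstability argument \cite{Ruelle}. Cover this disc by $n_{\rm sq}\le CL^2$ squares, so small that $v\ge v_0>0$ for any two points of the same square. By the Cauchy--Schwarz inequality, the interaction energy of $N$ particles is at least $(v_0/2)(N^2/n_{\rm sq}-N)$. Therefore
\begin{equation}\label{super}
\sum_i\left[U(y_i)-\mu\right]+\sum_{i<j}v(y_i-y_j)\ge-\varphi_N,\qquad
\varphi_N=CN\ln L-\frac{N^2}{CL^2}.
\end{equation}

The Feynman--Kac formula \cite{SimonBook} expresses the kernel of $e^{-\theta K_\Omega}$ as an integral, with positive weight, over $N$ Brownian paths that stay in $\Omega$. Restriction to symmetric functions can only decrease the trace of this positive operator, and it can only decrease a Hilbert--Schmidt norm. We may thus work with distinguishable particles. Using $W\ge0$ and Eq.~\eqref{super},
\begin{equation}\label{trace}
\Tr\left[(N+1)e^{-\theta K_\Omega}\right]\le\sum_{N\ge0}(N+1)\,e^{\theta\varphi_N}\left(\frac{|\Omega|}{4\pi\theta}\right)^N\le M_k .
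\end{equation}
The last step holds because the summand is at most $\exp(C'N\ln L-N^2/C'L^2)$.

For the second bound, note that the kernel of $e^{-\theta K_D}-e^{-\theta K_{D'}}$ is the same path integral, restricted to configurations in which at least one path meets $\Gamma_k$. Let $g$ and $g'$ be the one-particle operators $e^{-\theta(-\nabla^2+W)}$ with Dirichlet conditions in $D$ and in $D'$. By Eq.~\eqref{super}, the kernel lies between zero and that of $e^{\theta\varphi_N}(g^{\otimes N}-g'^{\otimes N})$. We have
\begin{equation}
\|g^{\otimes N}-g'^{\otimes N}\|_2\le N\|g\|_2^{N-1}\|g-g'\|_2,\qquad \|g\|_2^2\le\frac{|D|}{8\pi\theta}.
\end{equation}
Summing over $N$ as in Eq.~\eqref{trace} gives
\begin{equation}\label{reduce}
\left\|(N+1)\left(e^{-\theta K_D}-e^{-\theta K_{D'}}\right)\right\|_2\le M_k\,\|g-g'\|_2 .
\end{equation}

It remains to estimate the one-particle difference. Its kernel is nonnegative and at most $1/(4\pi\theta)$. Its integral over one argument is at most the expectation of $\exp(-\int_0^\theta W\,dt)$ over Brownian paths, counting only those that meet $\Gamma_k$. There are two kinds of such paths.

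A path of the first kind stays at a distance below $\delta$ from $\Gamma_k$ for the whole time. Its weight is at most $e^{-\theta h_*}$.

A path of the second kind visits both $\Gamma_k$ and a point at a distance of at least $\delta$ from it. Between these visits it passes through a point at distance exactly $\delta/2$. Consider the first time that it is at such a point. Before time $\theta$ the path must then leave the disc of radius $\delta/2$ around that point, and $W\ge h_*$ throughout this disc. By the strong Markov property, the total weight of these paths is at most the mean of $e^{-h_*t_e}$, where $t_e$ is the exit time from the disc for a path starting at its center.

This mean is the central value of the solution of $\nabla^2u=h_*u$ with $u=1$ on the boundary. It equals $1/I_0(\delta\sqrt{h_*}/2)$, and the Bessel function obeys $I_0(z)=\pi^{-1}\int_0^\pi e^{z\cos\phi}d\phi\ge e^{z/2}/3$. Altogether,
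\begin{equation}
\|g-g'\|_2^2\le\frac{|D|}{4\pi\theta}\left(e^{-\theta h_*}+3e^{-\delta\sqrt{h_*}/4}\right).
\end{equation}
Since $\sqrt{h_*}=L^{\gamma_1}$, this is of type $\ve_k$. Inserting it into Eq.~\eqref{reduce} proves Eq.~\eqref{heat}.

\end{document}
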